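\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\Q}{\mathbb{Q}_A}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title[The wavelet representation via Fourier uniqueness]{A short proof of
the direct integral decomposition of the wavelet representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of L.-H.~Lim,
J.~Packer and K.~Taylor that the wavelet representation of an integer
dilation matrix is a direct integral, over any wavelet set, of irreducible
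monomial representations. One identity in the group yields both the
decomposition and the monomial form of the fibres. The fibres are
irreducible because a trigonometric series which converges absolutely and
vanishes on a dense set has zero coefficients. We also give a direct proof
of weak equivalence with the regular representation.
\end{abstract}

\maketitle

\section{Introduction}

Wavelet sets were introduced by X.~Dai and D.~Larson \cite{DL}, and were
shown to exist for every dilation matrix by Dai, Larson and D.~Speegle
\cite{DLS}. L.-H.~Lim, J.~Packer and K.~Taylor \cite{LPT} then found that
such a set parametrizes a decomposition into irreducibles of the
representation generated by the translation and dilation operators.
Packer's survey \cite{Pa} gives an account of their theorem. Versions of it
have since been obtained for solenoids \cite{BMPR,DJS}, nilpotent Lie
groups \cite{CMO} and wallpaper groups \cite{BMPT}.

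Our aim is to prove the original theorem with as little apparatus as
possible. Throughout, $A$ is a \textbf{dilation matrix}: an $n\times n$
integer matrix whose eigenvalues all lie outside the closed unit disc. Put
\[
\Q=\bigcup_{j\geq 0}A^{-j}\Zn ,
\]
and let $G=\Q\rtimes\Z$ be the discrete group with multiplication
\[
(\beta,m)(\beta',m')=(\beta+A^{-m}\beta',\,m+m').
\]
We identify $\Q$ with the normal abelian subgroup $\Q\times\{0\}$. The
unitary operators
\[
D_Af(t)=\abs{\det A}^{1/2}f(At),\qquad T_\beta f(t)=f(t-\beta)
\]
on $L^2(\Rn)$ satisfy $D_AT_\beta D_A^{-1}=T_{A^{-1}\beta}$. Therefore
\[
W(\beta,m)=T_\beta D_A^m
\]
is a unitary representation of $G$, called the \textbf{wavelet
representation}.

The theorem asserts that $W$ is a direct integral, that the fibres are
induced from characters $\chi_x$ of $\Q$, and that the fibres are
irreducible. In \cite{LPT} the first assertion is proved by conjugating the
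generators through two unitary maps, and the second by a cocycle
computation followed by a reflection. The third is deduced from Mackey's
irreducibility criterion, for which see \cite[\S1.F]{BH}. The shortest
earlier treatment of the fibres that we know is due to D.~Dutkay and
P.~Jorgensen \cite[\S4]{DJ}. They dispense with the cocycle, and they prove
the criterion in this setting by identifying the commutant of the bilateral
shift with $L^\infty(\mathbb{T})$, comparing Fourier coefficients, and
using Schur's lemma. To apply the criterion one must still check that
$\chi_x$ is aperiodic in the dual group of $\Q$. This follows from the
density of $\Q$ in $\Rn$; compare \cite[\S4]{BMPT}.

In the proof below, the first two assertions are both read off from the
identity \eqref{eq:key}. For the third we keep only the density of $\Q$. A
matrix coefficient of a fibre is a trigonometric series on $\Rn$ sampled on
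$\Q$, and it cannot vanish unless all its terms do. Thus the irreducibility
criterion, the dual action, the commutant and Schur's lemma all drop out.

The ingredients themselves are not new. Our intertwining operator is the
one in \cite{LPT}, written so that the intertwining relation is immediate.
Our model of the induced representation is the standard one, as in
\cite{DJ}. The irreducibility argument is adapted from the classical proof
for the Schr\"odinger representation, in which a matrix coefficient is
viewed as a Fourier transform \cite[Chapter 1]{Fo}.

Section 2 contains the whole proof of the main theorem. Section 3, which is
independent of it, treats the other theorem of \cite{LPT}.

\section{Decomposing the wavelet representation over a wavelet set}

Write $B=A^T$. We use the unitary Fourier transform on $L^2(\Rn)$, given on
integrable functions by
$\mathcal{F}f(\xi)=(2\pi)^{-n/2}\int f(t)e^{-i\ip{t}{\xi}}\,dt$. It obeys
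the usual rules
\begin{equation}\label{eq:rules}
\mathcal{F}T_\beta f(\xi)=e^{-i\ip{\xi}{\beta}}\mathcal{F}f(\xi),
\qquad
\mathcal{F}D_A^{-k}f(\xi)=\abs{\det A}^{k/2}\mathcal{F}f(B^k\xi).
\end{equation}
A measurable set $E\subseteq\Rn$ is a \textbf{transformation wavelet set}
for $B$ when
\begin{enumerate}
\item[(i)] the sets $B^kE$, $k\in\Z$, are pairwise disjoint;
\item[(ii)] their union has null complement in $\Rn$;
\item[(iii)] $E$ is translation congruent to $[-\pi,\pi)^n$ modulo
$2\pi\Zn$.
\end{enumerate}

For $x\in\Rn$, let $\chi_x$ be the character
$\beta\mapsto e^{-i\ip{x}{\beta}}$ of $\Q$. By definition, the monomial
representation $\Ind_{\Q}^G\chi_x$ is the action of $G$ by right
translation on the Hilbert space of functions $F:G\to\mathbb{C}$ with
\[
F\bigl((\beta,0)s\bigr)=\chi_x(\beta)F(s)\quad(\beta\in\Q,\ s\in G),
\qquad \norm{F}^2=\sum_{k\in\Z}\abs{F(0,k)}^2<\infty .
\]

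\begin{theorem}[Lim, Packer and Taylor]\label{thm:main}
Suppose that $A$ is a dilation matrix and that $E$ is a transformation
wavelet set for $B=A^T$. For every $x\in E$, the formula
\begin{equation}\label{eq:fibre}
[W_x(\beta,m)g](k)=e^{-i\ip{x}{A^k\beta}}g(k-m),\qquad g\in l^2(\Z),
\end{equation}
defines an irreducible unitary representation of $G$ which is equivalent to
$\Ind_{\Q}^G\chi_x$. Moreover, $W$ is unitarily equivalent to
$\int_E^\oplus W_x\,dx$.
\end{theorem}

We start from the identity
\begin{equation}\label{eq:key}
(0,-k)\,(\beta,m)=(A^k\beta,0)\,(0,-(k-m)),
\end{equation}
both sides of which equal $(A^k\beta,m-k)$. We first use it to treat a
single fibre.

\begin{proposition}\label{prop:fibre}
For every $x\in E$, $W_x$ is unitarily equivalent to $\Ind_{\Q}^G\chi_x$
and is irreducible.
\end{proposition}

\begin{proof}
The elements $(0,-k)$ represent the cosets of $\Q$, so setting
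$g(k)=F(0,-k)$ identifies the space of $\Ind_{\Q}^G\chi_x$ unitarily with
$l^2(\Z)$. By \eqref{eq:key},
\[
F\bigl((0,-k)(\beta,m)\bigr)=\chi_x(A^k\beta)\,g(k-m),
\]
so right translation becomes \eqref{eq:fibre}. This proves the first
assertion.

Next, $\Q$ is dense in $\Rn$. Indeed, rounding the coordinates of $A^jt$ to
integers shows that each $t\in\Rn$ is within $\sqrt n\,\norm{A^{-j}}$ of
$A^{-j}\Zn$. This bound tends to $0$ because $A^{-1}$ has spectral radius
less than $1$.

Now let $M\subseteq l^2(\Z)$ be a closed invariant subspace, and take
$g\in M$, $h\in M^\perp$ and $m\in\Z$. By the Cauchy--Schwarz inequality,
the series
\[
u(t)=\sum_{k\in\Z}g(k-m)\overline{h(k)}\,e^{-i\ip{B^kx}{t}},
\qquad t\in\Rn,
\]
has absolutely summable coefficients, so $u$ is continuous. For
$\beta\in\Q$ we have $u(\beta)=\ip{W_x(\beta,m)g}{h}=0$, and hence
$u\equiv0$. The frequencies $B^kx$ are distinct by (i), so all the
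coefficients vanish. (To see this, average $u(t)e^{i\ip{B^kx}{t}}$ term by
term over $[-r,r]^n$ and let $r\to\infty$; only the $k$th coefficient
survives.) Thus $g(k-m)\overline{h(k)}=0$ for all $k,m\in\Z$, which forces
$g=0$ or $h=0$. Therefore $M=\{0\}$ or $M^\perp=\{0\}$.
\end{proof}

A second use of \eqref{eq:key} assembles the fibres.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The field $x\mapsto W_x(\beta,m)$ is strongly continuous, hence measurable.
Its direct integral acts on $L^2(E;l^2(\Z))=L^2(E\times\Z)$ by applying
\eqref{eq:fibre} for each $x$. For $f\in L^2(\Rn)$ put
\[
Uf(x,k)=\mathcal{F}D_A^{-k}f(x)=\abs{\det A}^{k/2}\mathcal{F}f(B^kx),
\qquad (x,k)\in E\times\Z .
\]
By Plancherel's theorem, (i) and (ii), the map
$f\mapsto(\mathcal{F}f|_{B^kE})_{k\in\Z}$ is unitary from $L^2(\Rn)$ onto
$\bigoplus_kL^2(B^kE)$. The substitution $\xi=B^kx$, with the factor
$\abs{\det A}^{k/2}$, carries the $k$th summand unitarily onto $L^2(E)$. So
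$U$ is unitary onto $L^2(E\times\Z)$.

Applying $W$ to \eqref{eq:key} gives
$D_A^{-k}W(\beta,m)=T_{A^k\beta}D_A^{-(k-m)}$. By the first rule in
\eqref{eq:rules}, it follows that
\[
[UW(\beta,m)f](x,k)=e^{-i\ip{x}{A^k\beta}}\,Uf(x,k-m)
\]
almost everywhere. Hence $UWU^{-1}=\int_E^\oplus W_x\,dx$, and Proposition
\ref{prop:fibre} supplies the remaining assertions.
\end{proof}

\begin{remark}
As in \cite{LPT}, condition (iii) plays no part. The assumptions on $A$
serve only to make $\Q$ a dense subgroup of $\Rn$ with $A\Q=\Q$. The same
proof therefore applies to any $A\in\operatorname{GL}(n,\R)$, any dense
subgroup $\Lambda\subseteq\Rn$ with $A\Lambda=\Lambda$ in place of $\Q$,
and any measurable $E$ satisfying (i) and (ii).
\end{remark}

\section{Weak equivalence with the regular representation}

F.~Martin and A.~Valette \cite{MV} proved that, for the solvable
Baumslag--Solitar groups, $W$ is weakly equivalent to the left regular
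representation $R$. This was extended to all dilation matrices in
\cite{LPT}, using the decomposition above, the density of $\Rn$ in the dual
of $\Q$, and Fell's theorem on continuity of induction. None of these is
needed. It is enough to localize near a point with trivial stabilizer, a
known device; see J.-F.~Planchat \cite[Proposition 1.2]{Pl}.

For a unitary representation $\pi$ of $G$ and a finitely supported function
$a$ on $G$, write $\pi(a)=\sum_sa(s)\pi(s)$. Weak equivalence of $W$ and
$R$ means that $\norm{W(a)}=\norm{R(a)}$ for all such $a$. We quote one
standard fact: solvable discrete groups are amenable, and for an amenable
group $\norm{\pi(a)}\leq\norm{R(a)}$ for all $\pi$ and $a$ (Hulanicki's
theorem; see \cite[Appendices F and G]{BHV}).

\begin{theorem}[Lim, Packer and Taylor]
For every dilation matrix $A$, the representations $W$ and $R$ are weakly
equivalent. In particular, $W$ is faithful on $C^*(G)$.
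\end{theorem}

\begin{proof}
Since $G$ is solvable, $\norm{R(a)}$ is the norm of $a$ in $C^*(G)$, and it
suffices to prove $\norm{R(a)}\leq\norm{W(a)}$.

Let $s=(\beta,m)$ act on $\Rn$ by $s\cdot t=A^{-m}t+\beta$, so that
$W(s)f(t)=\abs{\det A}^{m/2}f(s^{-1}\cdot t)$. If $s$ is not the identity
and fixes $t$, then $m\neq0$ and $t=(I-A^{-m})^{-1}\beta\in\mathbb{Q}^n$.
So any $t_0\in\Rn\setminus\mathbb{Q}^n$ has trivial stabilizer.

Let $b$ be a finitely supported function on $G$, and let $S$ be the union
of the supports of $b$ and $a*b$. Choose a ball $O$ about $t_0$ so small
that the sets $s\cdot O$, $s\in S$, are pairwise disjoint. Choose a unit
vector $f\in L^2(\Rn)$ supported in $O$. The vectors $W(s)f$, $s\in S$, are
then orthonormal, and so
\[
\norm{R(a)b}_2=\norm{a*b}_2=\norm{W(a)W(b)f}
\leq\norm{W(a)}\,\norm{W(b)f}=\norm{W(a)}\,\norm{b}_2 .
\]
Such $b$ are dense in $l^2(G)$, which gives the inequality.
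\end{proof}

\end{document}
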